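\documentclass[oneside,openany]{amsbook}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{section}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bI}{{\mathbb I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
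\DeclareMathOperator{\hgt}{ht}
\newcommand{\Step}[2]{\par\smallskip\noindent{\bf Step #1.}\quad{\it #2}\par}

\begin{document}
\title{A sharp form of the nonsingularity principle for idealistic filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{chapter}{-1}

\chapter{Introduction}

\section{Goal of this paper.}

Kawanoue's nonsingularity principle \cite[Theorem 4.2.1.1]{K} is what makes the centers of blowup nonsingular in the Idealistic Filtration Program. It applies to a saturated idealistic filtration on a smooth variety over an algebraically closed field, and only when the invariant $\widetilde\mu$ is infinite. Its conclusion can be read as a statement of maximal contact: the support lies in a nonsingular subvariety whose codimension is the number of elements in a leading generator system.

We determine how far this conclusion extends. In the original setting, we replace the condition $\widetilde\mu=\infty$ by a finite threshold, and we show that the threshold cannot be lowered. In the two codimensions where no condition on $\widetilde\mu$ remains, we prove the conclusion over every regular local ring, with no base field, no excellence and no saturation.

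\section{Overview of the results.}

\subsection{The invariants.}
Let $(R,\fm,k)$ be a regular local ring. An \emph{idealistic filtration} is a decreasing family of ideals $\bI=(\bI_a)_{a\in\mathbb R}$ with $\bI_0=R$ and $\bI_a\bI_b\subset\bI_{a+b}$. Its support is
\[
\Supp(\bI)=\{\fp\in\Spec R : \ord_\fp(f)\ge a\text{ for all $a$ and all }f\in\bI_a\}.
\]
We always assume that the support is nonempty, so that it contains $\fm$. The leading algebra $L(\bI)\subset\bigoplus_n\fm^n/\fm^{n+1}$ consists in degree $n$ of the classes of the elements of $\bI_n$.

For a family $F$ of forms over $k$, let $\tau(F)$ be the least dimension of a space $V$ of linear forms over $\bar k$ such that $F\subset\bar k[V]$. This is Hironaka's invariant $\tau$, computed over $\bar k$. Put $\tau(\bI)=\tau(L(\bI))$.

By the \emph{geometric setting} we mean that of \cite{K}. There $R$ is the local ring of a closed point of a smooth variety over an algebraically closed field $k$, or its completion, and $\bI$ is $\fD$-saturated: differential operators of order $\le j$ map $\bI_a$ into $\bI_{a-j}$. In this setting $\bI$ has a \emph{leading generator system} $\cH=\{h_1,\dots,h_\tau\}$, where $\tau=\tau(\bI)$. It satisfies
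\begin{equation}\label{lgs}
h_l\in\bI_{q_l},\qquad h_l\equiv y_l^{q_l}\pmod{\fm^{q_l+1}},
\end{equation}
where $y_1,\dots,y_\tau$ is part of a regular system of parameters, and $q_l$ is a power of $p=\operatorname{char}k$, or $1$ in characteristic zero. For $\fp\in\Supp(\bI)$, let $\ord_{\cH,\fp}(f)$ be the order of $f$ in the local ring $R_\fp/(\cH)$, and put
\[
\mu_\cH(\fp)=\inf\{\ord_{\cH,\fp}(f)/a : a>0,\ f\in\bI_a\}.
\]
Then $\mu_\cH(\fp)\ge1$, and $\mu_\cH(\fm)$ is Kawanoue's invariant $\widetilde\mu$.

\subsection{The principle and the trouble in positive characteristic.}
Kawanoue's theorem assumes that $\bI$ is also $\fR$-saturated, that is, closed under taking roots and limits of levels. It says that if $\widetilde\mu=\infty$, then every $q_l$ is $1$, the set $\cH$ generates $\bI$, and the support is the nonsingular subvariety $V(\cH)$.

In characteristic zero, $V(\cH)$ is nonsingular and contains the support whatever the value of $\widetilde\mu$. In positive characteristic, Narasimhan's examples \cite{N1,N2} show that the support need not lie in any nonsingular hypersurface.

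\subsection{Our results.}

\begin{thmA}
Let $\bI$ be an idealistic filtration over an arbitrary regular local ring $R$, and let $\tau=\tau(\bI)$.
\begin{enumerate}
\item Every $\fp\in\Supp(\bI)$ has height at least $\tau$. If some $\fp$ has height $\tau$, then $R/\fp$ is regular and $\Supp(\bI)=V(\fp)$.
\item Let $Z\subset\Supp(\bI)$ be a reduced closed subscheme of $\Spec R$ of pure codimension $\tau+1$. Then $Z$ is a divisor in a regular closed subscheme of codimension $\tau$. That is, $I_Z=(z_1,\dots,z_\tau,g)$, where $z_1,\dots,z_\tau$ is part of a regular system of parameters.
\end{enumerate}
\end{thmA}

\begin{thmB}
In the geometric setting, let $Z\subset\Supp(\bI)$ be a reduced closed subscheme. Suppose that each generic point $\fp$ of $Z$ satisfies
\[
\mu_\cH(\fp)\ \ge\ \hgt\fp-\tau .
\]
Then $Z$ lies in a nonsingular closed subscheme of codimension $\tau$.
\end{thmB}

\begin{thmC}
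Let $k$ be algebraically closed of characteristic $p>0$, let $q>1$ be a power of $p$, and let $c\ge2$. There exist a $\fD$-saturated idealistic filtration over $k[[x_0,\dots,x_c,z]]$ with $\tau=1$, and a prime $\fp$ of height $\tau+c$ in its support, such that
\[
\mu_\cH(\fp)\ge c-\frac1{q-1}\qquad\text{and}\qquad\fp\subset\fm^2 .
\]
\end{thmC}

Thus Theorem A(2) fails in codimension $\tau+2$. Letting $q$ grow, we also see that the threshold in Theorem B cannot be lowered, in any positive characteristic and any codimension $\tau+c$ with $c\ge2$. We recover Kawanoue's theorem from Theorem A(1) in Remark \ref{recover}.

\section{Assumption on the base ring.}

Theorem A allows imperfect residue fields, mixed characteristic (ramified or not), and non-excellent rings. Theorem B is proved only in the geometric setting, and we do not know whether it has an analogue in mixed characteristic. We make no claim about the persistence of maximal contact under blowups, or about the termination of any algorithm.

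\section{Other methods and approaches.}

Kawanoue and Matsuki removed the $\fR$-saturation from the nonsingularity principle, keeping the hypothesis $\widetilde\mu=\infty$ \cite[Theorem A.1.1.1]{KM}. For smooth schemes over a perfect field, Theorem A(1) is known from Villamayor's theory of elimination \cite[\S6]{V}; see also \cite{BV}. A related result in all characteristics is due to Cossart, Piltant and Schober \cite{CPS}: an excellent scheme with constant Hilbert--Samuel function has regular reduction. These results concern the extreme case in which the locus is as large as it can be.

The closest predecessor of Theorem A(2) is Mulay's theorem \cite{Mu}. It states that, for a hypersurface in an excellent regular local ring containing a field, the codimension two part of the equimultiple locus lies in a regular hypersurface. This corresponds to $\tau=1$. Theorem A(2) treats every $\tau$ and removes both conditions on the ring. Narasimhan's examples already show that Mulay's theorem fails in codimension three. Theorem C extends them to all higher codimensions, with control of $\mu_\cH$.

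We borrow several ideas. The changes of coordinates in Chapter 2 are Hironaka's preparation of the characteristic polyhedron \cite{H}, which is also the main tool of \cite{CPS}. The use of derivatives to produce additive leading forms goes back to Hironaka and Giraud \cite{G}. Chapter 3 uses elimination and Zariski's multiplicity formula as in \cite{V,BV}, and it ends with the argument of Hochster and Huneke that ideals of a regular ring are tightly closed \cite{HH}.

\section{Outline of the paper.}

In mixed characteristic we can neither differentiate in every direction nor project away from the variables $y_l$. We therefore differentiate only in graded rings, and Chapter 1 contains what we need about them. Chapter 2 proves Theorem A. We prepare the $y_l$ until their weight reaches the degree of the tangent cone of $Z$, and then descend the conclusion from a blowup. Curves and surfaces each need their own termination argument, and higher dimensions follow from surfaces. Chapter 3 proves Theorem B, and Chapter 4 proves Theorem C.

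\section{Preliminaries.}\label{prelim}

We use multi-index notation, and $\partial_K$ denotes a Hasse derivative. An ideal $J$ is \emph{unmixed} if its associated primes all have the same height. Then $J^{(n)}=\bigcap_\fp(J^nR_\fp\cap R)$, with $\fp$ running over these primes. A local ring is a \emph{hypersurface ring} if its embedding dimension exceeds its dimension by at most one. In (P1)--(P3), $R$ is a regular local ring.

\begin{itemize}
\item[(P1)] For every prime $\fp$ we have $\fp^{(n)}\subset\fm^n$ \cite[(38.3)]{Na}.
\item[(P2)] If $J$ is unmixed and $R/J$ is a hypersurface ring, then $J$ is a complete intersection, and hence $J^{(n)}=J^n$. Indeed, $J$ contains $\hgt J-1$ members of a regular system of parameters, and the quotient of $R$ by them is factorial.
\item[(P3)] Let $f_i\in J^{n_i}$ have classes $F_i\in\fm^{n_i}/\fm^{n_i+1}$. Then $J$ contains $\tau(F)$ members of a regular system of parameters, because $F_i\in\Sym^{n_i}((J+\fm^2)/\fm^2)$.
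\item[(P4)] Let $a_1,\dots,a_s$ be a regular sequence in a Noetherian local ring $S$. The intersection of two ideals generated by monomials in the $a_j$ is generated by the least common multiples of their generators \cite{KS}. If the $a_j$ are given positive rational weights, the graded ring of the resulting filtration is a polynomial ring in $s$ variables over $S/(a_1,\dots,a_s)$.
\end{itemize}

\chapter{Analysis of the leading forms}

This chapter takes place in polynomial rings over an algebraically closed field $k$. We fix finitely many forms $F_i\in k[Y]=k[Y_1,\dots,Y_\tau]$, of degrees $n_i\ge1$, with $\tau(F)=\tau$.

\section{Derivatives of the leading forms.}

\begin{lem}\label{derive}
There is a power $q$ of $p$ (with $q=1$ in characteristic zero) with the following properties.
\begin{enumerate}
\item The $k$-algebra generated by all the $\partial_KF_i$ contains $Y_1^q,\dots,Y_\tau^q$.
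\item Let $\mathfrak a$ be an ideal in a localization of a polynomial ring $k[X,Y]$. If $F_i\in\mathfrak a^{n_i}$ for all $i$, then $Y_l^q\in\mathfrak a^q$ for all $l$.
\end{enumerate}
In particular, a point of $\Spec k[X,Y]$ or $\Proj k[X,Y]$ at which every $F_i$ has order at least $n_i$ lies on $\{Y=0\}$.
\end{lem}

\begin{proof}
By \cite[Lemma 3.1.2.1]{K}, a graded $k$-subalgebra of $k[Y]$ that is stable under Hasse derivatives is generated by powers of independent linear forms. The exponents are powers of $p$, or $1$ in characteristic zero. For the algebra in (1), these linear forms span all linear forms, since $\tau(F)=\tau$. Take for $q$ the largest exponent. Assertion (2) follows from (1) and the inclusion $\partial_K(\mathfrak a^n)\subset\mathfrak a^{n-|K|}$.
\end{proof}

It follows from (1) that $\tau(F)$ is unchanged by extending the field or adding variables. Clearly $\tau$ of a family of forms cannot increase when a variable is set equal to zero.

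\section{A criterion for solvability.}

\begin{lem}\label{solve}
Let $A$ be a polynomial ring over $k$, let $g\in A$ have degree $e$, and let $0<\eps<e$. Let
\[
\Phi_i=F_i(Y)+\sum_{|K|<n_i}a_{iK}Y^K\in A[Y],\qquad \deg a_{iK}\le\eps(n_i-|K|).
\]
Suppose that for each prime factor $\pi$ of $g$ there is $b_\pi\in (A_{(\pi)})^\tau$ with
\[
\Phi_i\in(Y-b_\pi,\,g)^{n_i}A_{(\pi)}[Y]\quad\text{for all }i.
\]
Then there is $b\in A^\tau$, with entries of degree at most $\eps$, such that $\Phi_i=F_i(Y-b)$ for all $i$ and $b\equiv b_\pi\pmod{gA_{(\pi)}}$ for all $\pi$.
\end{lem}

\begin{proof}
We use the following observation three times.
\begin{itemize}
\item[$(*)$] If $a\in A$ has degree at most $\eps m$, where $m\ge1$, and $a\in g^mA_{(\pi)}$ for all $\pi$, then $a=0$.
\end{itemize}
Indeed, $g^m$ divides $a$ and has larger degree.

Say that a polynomial has level $n$ if it satisfies the hypotheses on $\Phi_i$ with $n$ in place of $n_i$, and with some form of degree $n$ in place of $F_i$. Levels add under products, and $\partial_{Y^K}$ lowers the level by $|K|$. By Lemma \ref{derive}(1), for each $l$ there is a polynomial of level $q$ of the form
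\[
\Psi=Y_l^q+\sum_{|K|<q}a_KY^K .
\]
Suppose that $a_K\ne0$ for some $K\ne0$, and take $|K|$ maximal. Then $a_K=\partial_{Y^K}\Psi$ has level $q-|K|$, so it lies in $g^{q-|K|}A_{(\pi)}$ for all $\pi$. This contradicts $(*)$. Hence $\Psi=Y_l^q+a_0$, and substituting $Y=b_\pi$ gives
\[
b_{\pi,l}^q+a_0\in g^qA_{(\pi)} .
\]
The Hasse derivatives of $A$ of orders $1,\dots,q-1$ are linear over $q$-th powers and kill $1$. So they send $a_0$ into $g^qA_{(\pi)}$, and by $(*)$ they kill $a_0$. Thus $a_0=-b_l^q$ for some $b_l\in A$ of degree at most $\eps$. Since $A_{(\pi)}$ is a discrete valuation ring, $(b_{\pi,l}-b_l)^q\in g^qA_{(\pi)}$ gives $b_{\pi,l}\equiv b_l$ modulo $g$.

Now $\Phi_i\in(Y-b,g)^{n_i}A_{(\pi)}[Y]$ for all $\pi$. Expand $\Phi_i$ in powers of $Y-b$. For $|K|<n_i$, the coefficient of $(Y-b)^K$ vanishes by $(*)$.
\end{proof}

\chapter{Nonsingularity principle over a regular local ring}

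In this chapter we prove Theorem A. The induction requires a statement about ideals that need not be radical.

\begin{defn}
A local ring is \emph{admissible} if it has the form $T=R/J$, where $R$ is a regular local ring, $J$ is unmixed, and there are finitely many $f_i\in J^{(n_i)}$, $n_i\ge1$, whose classes $F_i\in\fm^{n_i}/\fm^{n_i+1}$ satisfy $\hgt J\le\tau(F)+1$.
\end{defn}

The classes $F_i$ make sense by (P1). We will show that admissible rings are hypersurface rings.

\section{Preparation toward the nonsingularity principle.}

\subsection{Setting for the supporting lemmas.}\label{setting}
We may modify the data in two ways.

First, there is a flat local map $R\to R^*$, where $R^*$ is complete regular with maximal ideal $\fm R^*$ and algebraically closed residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}. Its fibers are Cohen--Macaulay, so $JR^*$ is unmixed of the same height, and $J^{(n)}R^*\subset(JR^*)^{(n)}$. Second, we may replace $(R,J)$ by $(R[[u]],J+(u))$, which raises the height by one.

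Neither operation changes $\tau(F)$, the dimension or embedding dimension of $T$, or the length of $H^1_\fm(T)$. If $T$ is complete with algebraically closed residue field, we can leave $T$ itself unchanged. So throughout this section we assume the following.
\begin{itemize}
\item $R$ is complete, $k$ is algebraically closed, and $\hgt J=\tau+1$, where $\tau=\tau(F)$.
\item $\dim T=r-1\ge1$.
\item $(x,y)=(x_1,\dots,x_r,y_1,\dots,y_\tau)$ is a regular system of parameters, with leading forms $(X,Y)$, and $F_i\in k[Y]$.
\end{itemize}

Write each $f_i$ as a finite sum of distinct monomials $x^My^K$ with unit coefficients, as in \cite{H}. Put
\[
\delta=\min\Big\{\frac{|M|}{n_i-|K|} : x^My^K\text{ occurs in }f_i,\ |K|<n_i\Big\}.
\]
Then $\delta>1$, and $\delta\in\frac1{n!}\mathbb Z\cup\{\infty\}$ with $n=\max n_i$. For rational $\eps$ with $1\le\eps\le\delta$, give the $x_j$ weight $1$ and the $y_l$ weight $\eps$. Then $f_i$ has weight at least $n_i\eps$. Its class $\Phi_{i,\eps}\in k[X,Y]$ in that weight is $F_i(Y)$ plus terms with $|K|<n_i$. We have $\Phi_{i,\eps}=F_i$ for all $i$ if and only if $\eps<\delta$.

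For an integer $w$ with $1\le w<\delta$, consider the charts
\[
R_{w,j}=R[x/x_j,\,y/x_j^w],\qquad T_{w,j}=T[x/x_j,\,y/x_j^w]\subset T[1/x_j].
\]
In the $j$-th chart we write $t=x_j$. The ring $R_{w,j}/(t)$ is the polynomial ring $k[X/X_j,Y/X_j^w]$, and $R_{w,j}$ is regular. The schemes $\Spec T_{w,j}$ glue to a scheme $Z_w$, with a Cartier divisor $C_w=\{t=0\}$ whose ideal sheaf we denote by $\cO(1)$. The loci $\{t=Y=0\}$ in the charts of $R$ glue to $\Lambda=\Proj k[X]$.

\subsection{Statements and proofs of the supporting lemmas.}

\begin{lem}\label{transform}
The divisor $C_w$ is supported on a hypersurface of $\Lambda$. For $\zeta\in C_w$, the ring $\cO_{Z_w,\zeta}$ is admissible, and its dimension is the codimension of $\zeta$ in $\Lambda$. Moreover, $Z_1$ is the blowup of $\Spec T$ at its closed point.
\end{lem}

\begin{proof}
Write $\cO_{Z_w,\zeta}=R'/J'$, where $R'$ is the local ring of $R_{w,j}$ at $\zeta$. The ideal $J'$ is the saturation of $JR'$ with respect to $t$. So it is unmixed of height $\tau+1$, and
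\[
f_i':=f_i/t^{n_iw}\in J'^{(n_i)},\qquad f_i'\equiv F_i(Y/X_j^w)\pmod t .
\]
By (P1) and Lemma \ref{derive}, we have $\zeta\in\Lambda$. Hence $t$ and the $y_l/t^w$ are part of a regular system of parameters of $R'$. The classes of the $f_i'$ in the graded ring of $R'$ become the $F_i$ on setting $t=0$, so their invariant $\tau$ is at least $\tau(F)$. This proves admissibility.

We have $\dim R'=\tau+1+\operatorname{codim}_\Lambda\zeta$. This gives the dimension, and shows that the generic points of $C_w$ have codimension one in $\Lambda$. Finally, (P1) and Lemma \ref{derive} show in the same way that the exceptional divisor of the blowup of $\Spec T$ lies in $\{Y=0\}$. So the charts $x_j$ cover that blowup.
\end{proof}

Let $\Xi$ be the set of generic points of $C_1$, and put $\cO_\xi=\cO_{Z_1,\xi}$ for $\xi\in\Xi$. These are admissible rings of dimension one. \emph{For the rest of this section we assume:}
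\begin{itemize}
\item[(H)] each $\cO_\xi$ is a hypersurface ring.
\end{itemize}

\begin{lem}\label{generic}
We have $y_l\in t^2\cO_\xi$ for all $l$ and $\xi$.
\end{lem}

\begin{proof}
Write $\cO_\xi=R'/J'$ as above, and put $Y'=Y/X_j$. By (H) and (P2), we have $f_i'\in J'^{n_i}$. Let $\mathfrak a$ be the image of $J'$ in $S=R'/(t)$, a regular local ring of dimension $\tau+1$. Then $F_i(Y')\in\mathfrak a^{n_i}$. By (P3), $\mathfrak a$ contains $\tau$ members of a regular system of parameters, and the quotient of $S$ by them is a discrete valuation ring. Lemma \ref{derive} gives $Y_l'^q\in\mathfrak a^q$. Reading this in the discrete valuation ring, we get $Y_l'\in\mathfrak a$.
\end{proof}

Hence there is a form $g\in k[X]$, of some degree $e\ge1$, such that the hypersurface $C_0=V(g)\subset\Lambda$ has the same support as $C_1$ and coincides with $C_1$ at each $\xi$. Put $A=k[X]/(g)$, and filter $T$ by
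\[
\cF^m=\{a\in T : a\in t^m\cO_\xi\text{ for all }\xi\in\Xi\}.
\]
Taking $a/t^m$ modulo $t$ gives inclusions
\begin{equation}\label{sandwich}
A_m\ \subset\ \cF^m/\cF^{m+1}\ \subset\ \prod_{\xi\in\Xi}\cO_{C_0}(m)_\xi ,
\end{equation}
where $A_m$ consists of the classes of the forms of degree $m$ in $x$. From now on we put
\[
w=\max\{1,e-1\}.
\]

\begin{lem}[Preparation Lemma]\label{prepare}
After subtracting elements of $(x)^2$ from the $y_l$, we may assume that $\delta>w$ and $y_l\in\cF^{w+1}$ for all $l$.
\end{lem}

\begin{proof}
Such changes affect neither $g$ nor $\cF$. Let $\rho=\sup\{m : y_l\in\cF^m\text{ for all }l\}$, and put $\eps=\min\{\delta,\rho\}$. By Lemma \ref{generic} we have $\eps>1$, so it suffices to arrange that $\eps\ge e$. As $\eps\in\frac1{n!}\mathbb Z\cup\{\infty\}$, it is enough to show that $\eps$ can be increased whenever $\eps<e$.

Assume $\eps<e$. After a linear change of $x$, we may assume that $X_1$ does not divide $g$. We work in the chart $t=x_1$, and regard $g$ and the $\Phi_{i,\eps}$ as dehomogenized by $X_1=1$. The degree of $g$ is still $e$.

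\Step1{Equations at $\xi$.}
Write $\cO_\xi=R'/J'$ and $y'=y/t$. Put $m=\lceil\eps\rceil$, so that $2\le m\le\rho$. There are $\beta_l\in R'$ with
\[
z_l:=y_l'-t^{m-1}\beta_l\in J'.
\]
Choose $g'\in J'$ mapping to $g$ in $R'/(t,y')=\cO_{\Lambda,\xi}$. Then $J'+(t)=(t,z,g')$. Since $t$ is a nonzerodivisor modulo $J'$, Nakayama's lemma gives $J'=(z,g')$. Also $(t,z,g')$ is a system of parameters of $R'$, hence a regular sequence.

\Step2{The weighted leading forms at $\xi$.}
Filter $R'$ by giving $t$ weight $1$ and each $y_l'$ weight $\eps-1$. Using $z_l$ in place of $y_l'$ gives the same filtration. The graded ring is $\cO_{\Lambda,\xi}[t,Y]$, and the class of $z_l$ is $Y_l-b_{\xi,l}t^{m-1}$. Here $b_{\xi,l}$ is the image of $\beta_l$ if $\eps$ is an integer, and $b_{\xi,l}=0$ otherwise.

A monomial $x^My^K$ of $f_i$ contributes to $f_i'=f_i/t^{n_i}$ a term of weight $|M|+\eps|K|-n_i$. Thus $f_i'$ has weight at least $n_i(\eps-1)$, and its class in that weight becomes $\Phi_{i,\eps}$ on setting $t=1$.

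On the other hand, $f_i'\in(z,g')^{n_i}$ by (P2). By (P4), $f_i'$ is an $R'$-linear combination of monomials $t^sz^Kg'^{\,a}$ that have weight at least $n_i(\eps-1)$ and satisfy $|K|+a\ge n_i$. Taking classes and setting $t=1$, we obtain
\[
\Phi_{i,\eps}\in(Y-b_\xi,\,g)^{n_i}\,\cO_{\Lambda,\xi}[Y].
\]

\Step3{Increasing $\eps$.}
Lemma \ref{solve} gives polynomials $b_l$ of degree at most $\eps$ such that $\Phi_{i,\eps}=F_i(Y-b)$, and $b\equiv b_\xi$ modulo $g$ for all $\xi$.

Suppose that $\eps$ is not an integer. Then $\eps=\delta$ and every $b_\xi$ is zero. So $g$ divides each $b_l$, and $b=0$ by degree. Then $\Phi_{i,\delta}=F_i$ for all $i$, which is impossible.

So $\eps$ is an integer, at least $2$. Homogenize $b_l$ to degree $\eps$, lift it to a form $B_l(x)\in(x)^\eps$, and replace $y_l$ by $y_l-B_l(x)$. The weight filtration of $R$ for $\eps$ is unchanged, and now $\Phi_{i,\eps}=F_i(Y)$. Hence the new $\delta$ exceeds $\eps$. The class of the new $y_l/t^\eps$ in $\cO_\xi/(t)$ is $b_{\xi,l}-b_l=0$. Hence the new $\rho$ exceeds $\eps$ as well.
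\end{proof}

We fix $y$ as in Lemma \ref{prepare}. The next lemma compares $Z_w$ with $Z_1$, and computes $\cF$ in low degrees.

\begin{lem}\label{compare}
\begin{enumerate}
\item The map $Z_w\to Z_1$ is finite. It is an isomorphism over each $\xi$ and away from $C_1$.
\item $C_0$ is a closed subscheme of $C_w$, with the same support and the same local rings at the generic points.
\item For $1\le m\le w$ we have $\cF^m=((x)^m+(y))T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $y_l/t^w\in T_{1,j}[1/t]$ lies in each $\cO_\xi$. The ring $T_{1,j}$ is excellent and locally equidimensional. By the dimension formula, the height one primes containing $t$ in the normalization of $(T_{1,j})_{\rm red}$ lie over points of $\Xi$. So $y_l/t^w$ is integral over $T_{1,j}$, and (1) follows.

(2) By (1) and Lemma \ref{transform}, $C_w$ and $C_1$ have the same support in $\Lambda$. Since $y_l\in\cF^{w+1}$, the functions $y_l/t^w$ vanish on $C_w$ at each $\xi$. So $C_w$ and $C_0$ agree at each $\xi$. As $C_0$ has no embedded points, it is contained in $C_w$.

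(3) The inclusion $\supset$ is clear, and equality holds for $m=1$. Suppose that it holds for some $m<w$, and let $a\in\cF^{m+1}$. Modulo $(y)$, write $a=P(x)$, where $P$ is a form of degree $m$ over $R$. The reduction $\bar P\in k[X]$ is zero in $A_m$, and $m<e$, so $\bar P=0$. Hence $a\in((x)^{m+1}+(y))T$.
\end{proof}

\begin{lem}[Descent Lemma]\label{descent}
Suppose that $\dim T=1$, or that $\dim T\ge2$ and $\cO_{Z_w,\zeta}$ is Cohen--Macaulay at every $\zeta\in C_w$ where it has dimension two. Then $T$ is a hypersurface ring.
\end{lem}

\begin{proof}
We first show that $\cF^m/\cF^{m+1}=A_m$ for every $m\ge1$.

Let $\dim T=1$. For $m\le w$, the claim follows from Lemma \ref{compare}(3) and $y_l\in\cF^{w+1}$. For $m\ge e-1$, both ends of \eqref{sandwich} have dimension $e$ over $k$.

Let $\dim T\ge2$, and let $a\in\cF^m$. At a point $\zeta$ as in the statement, the ideal $t^m\cO_{Z_w,\zeta}$ has no embedded primes, so it contains $a$. Restricting $a/t^m$ to $C_0\subset C_w$, we see that the class of $a$ is a rational section of $\cO_{C_0}(m)$ which is regular in codimension one. Since $C_0$ is Cohen--Macaulay, it is a global section. Since $\dim\Lambda\ge2$, we have $H^0(C_0,\cO(m))=A_m$. This proves the claim.

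It follows that $\fm T=\cF^1=(x)T+\cF^m$ for every $m\ge1$. Each irreducible component of $Z_1$ contains a point of $\Xi$, and $T$ is unmixed. So $T$ embeds in $\prod_\xi\cO_\xi$, and $\bigcap_m\cF^m=0$. As $T$ is complete, Chevalley's lemma gives $\cF^m\subset\fm^2T$ for large $m$. Therefore $\fm T=(x)T$ has $r=\dim T+1$ generators.
\end{proof}

For an admissible ring $T$ of dimension two, let $\eta(T)$ be the length of $H^1_\fm(T)$. It is finite because $T$ is an unmixed quotient of a regular ring, and it is zero exactly when $T$ is Cohen--Macaulay.

\begin{lem}\label{surface}
Let $\dim T=2$. Then either $Z_w$ is Cohen--Macaulay, or
\[
\sum_\zeta\eta(\cO_{Z_w,\zeta})<\eta(T),
\]
where $\zeta$ runs over the closed points of $C_w$.
\end{lem}

\begin{proof}
\Step1{Vanishing.}
By Lemma \ref{compare}(1), $Z_w$ is projective over $T$ and $\cO(1)$ is ample. The plane curve $C_0$ has $H^1(C_0,\cO(m))=0$ for $m\ge e-2$. The same holds for $C_w$, since the kernel of $\cO_{C_w}\to\cO_{C_0}$ has finite support. Hence $H^1(Z_w,\cO(m+1))\to H^1(Z_w,\cO(m))$ is surjective for these $m$. By Serre vanishing,
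\[
H^1(Z_w,\cO(m))=0\qquad(m\ge w-1).
\]

\Step2{The weak inequality.}
The scheme $Z_w$ is Cohen--Macaulay outside finitely many closed points of $C_w$. Let $\widetilde\cO$ be the direct image of the structure sheaf of the Cohen--Macaulay locus, and put $\cQ=\widetilde\cO/\cO$. The length $\ell(\cQ)$ is the sum in the statement.

Let $\widetilde T$ be the ring of functions on $Z_w\setminus C_w$, which is the punctured spectrum of $T$. Then $\widetilde T/T=H^1_\fm(T)$. For $m\in\{w-1,w\}$ put
\[
M_m=H^0(Z_w,\cO(m)),\qquad\widetilde M_m=H^0(Z_w,\widetilde\cO(m)),
\]
regarded as submodules of $\widetilde T$. By the definition of $\cF$ we have $\widetilde M_m\cap T=\cF^m$. By Lemma \ref{compare}(3) we have $\cF^m\subset M_m$. With Step 1, we obtain
\begin{equation}\label{zigzag}
H^0(\cQ(m))=\widetilde M_m/M_m\ \twoheadleftarrow\ \widetilde M_m/\cF^m\ \hookrightarrow\ \widetilde T/T .
\end{equation}
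Hence $\ell(\cQ)\le\eta(T)$.

\Step3{The case of equality.}
If $\ell(\cQ)=\eta(T)$, then both arrows in \eqref{zigzag} are bijective, for both values of $m$. They are compatible with the inclusion $\widetilde M_w\subset\widetilde M_{w-1}$. So the natural map $\cQ(w)\to\cQ(w-1)$ is bijective. On each stalk it is multiplication by $t$. Nakayama's lemma gives $\cQ=0$.
\end{proof}

\section{Nonsingularity principle.}

\subsection{Statement.}

\begin{thm}\label{main}
Let $R$ be a regular local ring and $J$ an unmixed ideal. Let $f_i\in J^{(n_i)}$ have classes $F_i\in\fm^{n_i}/\fm^{n_i+1}$, and suppose that $\hgt J\le\tau(F)+1$. Then $R/J$ is a hypersurface ring, and $J$ contains $\tau(F)$ members of a regular system of parameters.
\end{thm}

A single nonzero form $F$ of positive degree has $\tau(F)\ge1$. So we obtain Mulay's theorem for every regular local ring, in the following form.

\begin{cor}
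If $J\subset\fm^2$ is an unmixed ideal of height two in a regular local ring, then $J^{(n)}\subset\fm^{n+1}$ for all $n\ge1$.
\end{cor}

\subsection{Proof.}

\begin{proof}[Proof of Theorem \ref{main}]
By (P2) and (P3), the second assertion follows from the first. We show that every admissible ring $T$ is a hypersurface ring, by induction on $\dim T$. If $\dim T=0$, then $J^{(n)}=J^n$ and (P3) applies. Otherwise we work in Setting \ref{setting}.

\Step1{The case $\dim T=1$.}
Suppose that $T$ is not a hypersurface ring. By Lemma \ref{descent}, condition (H) fails. So some local ring $T_1$ at a closed point of the blowup of $T$ is not a hypersurface ring. It is admissible by Lemma \ref{transform}, and complete with residue field $k$ because it is finite over $T$. Repeating this, we get an infinite sequence $T=T_0,T_1,\dots$ of such rings.

The rings $(T_s)_{\rm red}$ are successive quadratic transforms of a complete reduced curve, so they are eventually regular. After dropping finitely many terms, we may assume that $T_{\rm red}$ is regular. Write $\fp=\sqrt J=(u_1,\dots,u_{\tau+1})$ and $\fm=\fp+(t)$. Then $T_s$ is the local ring of $T[u/t^s]$ at the origin.

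Let $V$ be the saturation of the image of $J$ in $\fp/\fp^2$, which is a free module over the discrete valuation ring $R/\fp$. We have $f_i\in\fp^{(n_i)}=\fp^{n_i}$. The class of $f_i$ in $\Sym^{n_i}(\fp/\fp^2)$ lies in the direct summand $\Sym^{n_i}V$, since it does so after inverting $t$. This class reduces to $F_i$ modulo $t$, so $V$ has rank at least $\tau$.

We may therefore choose the $u_l$, an integer $a\ge0$, and $z_1,\dots,z_\tau\in J$ with $z_l\equiv t^au_l\pmod{\fp^2}$. With $u'=u/t^{a+1}$, we have
\[
z_l/t^{2a+1}\in u_l'+t\,(u')^2 .
\]
These $\tau$ elements vanish in $T_{a+1}$. They are part of a regular system of parameters of $R[u']_{(t,u')}$, which has dimension $\tau+2$. So $T_{a+1}$ is a hypersurface ring, a contradiction.

By Step 1, condition (H) holds in the remaining cases.

\Step2{The case $\dim T=2$.}
We use induction on $\eta(T)$. Suppose that $Z_w$ is not Cohen--Macaulay at a closed point $\zeta\in C_w$. By Lemmas \ref{transform} and \ref{surface}, the ring $\cO_{Z_w,\zeta}$ is admissible of dimension two, with a smaller value of $\eta$. So it is a hypersurface ring, and hence Cohen--Macaulay by (P2). This contradiction shows that $Z_w$ is Cohen--Macaulay, and Lemma \ref{descent} applies.

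\Step3{The case $\dim T\ge3$.}
The two-dimensional local rings of $Z_w$ at points of $C_w$ are admissible. They are Cohen--Macaulay by Step 2, so Lemma \ref{descent} applies again.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose finitely many $f_i\in\bI_{n_i}$ with $\tau(F)=\tau$. Then $f_i\in\fp^{(n_i)}$ for all $\fp\in\Supp(\bI)$. Assertion (2) follows from Theorem \ref{main} with $J=I_Z$.

For (1), let $\fp\in\Supp(\bI)$ have height at most $\tau$. Theorem \ref{main} gives $\fp=(y_1,\dots,y_\tau)$, where the $y_l$ are part of a regular system of parameters. Then $f_i\in\fp^{n_i}$ and $F_i\in k[Y]$. By (P1), we have $V(\fp)\subset\Supp(\bI)$.

Suppose that some $\fq\in\Supp(\bI)$ does not contain $\fp$. In the blowup of $\fp$, the strict transform of $V(\fq)$ meets the closed fiber $\Proj k[Y]$ in some point, say in the chart $y_l$. By (P1), each $f_i/y_l^{n_i}$ has order at least $n_i$ at this point. The same is then true of each $F_i$ at a point of $\Proj\bar k[Y]$. This contradicts Lemma \ref{derive}.
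\end{proof}

\begin{rem}\label{recover}
We deduce Kawanoue's theorem. In the geometric setting, let $\cH=\{h_1,\dots,h_N\}$ satisfy \eqref{lgs}, and suppose that $\mu_\cH(\fm)=\infty$. Then $\bI_a\subset(\cH)$ for all $a>0$, by Krull's intersection theorem. Since $\bI$ is $\fD$-saturated, the differential criterion for the order gives $\Supp(\bI)=V(\cH)$. This set has codimension $N\le\tau(\bI)$. By Theorem A(1), it equals $V(z_1,\dots,z_N)$, where the $z_l$ are part of a regular system of parameters.

Now $h_l\in(z)^{q_l}$. By the graded Nakayama lemma, $\bigoplus_n(z)^n$ is finite over the $R$-subalgebra generated by the $h_l$ in degrees $q_l$. If $\bI$ is $\fR$-saturated, then it is integrally closed \cite[Proposition 2.2.2.1]{K}, and so $(z)\subset\bI_1\subset(\cH)$. Hence $(\cH)=(z)$, all $q_l$ equal $1$, and $\bI_a=(\cH)^{\lceil a\rceil}$ for $a>0$.
\end{rem}

\chapter{Nonsingularity principle with a finite threshold}

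We now prove Theorem B. The idea is to approximate a high power $y_l^Q$ by a function of the remaining variables. Along $Z$, the hypothesis forces this function to be nearly a $Q$-th power, with an error controlled independently of $Q$.

\section{Preparation toward Theorem B.}

\subsection{Setting.}
In characteristic zero, $V(\cH)$ is the required subscheme. So let $\operatorname{char}k=p>0$, and let $Q$ always denote a power of $p$.

We may pass to the completion. Indeed, $\bI\widehat R$ is $\fD$-saturated, $I_Z\widehat R$ is radical, and its minimal primes inherit the hypothesis. The conclusion says that $\dim_k(I_Z+\fm^2)/\fm^2\ge\tau$, and this descends to $R$. Thus we put
\[
R=k[[x,y]],\qquad A=k[[x]],\qquad B=R/(\cH),\qquad C=\sum_l(q_l-1),
\]
with $y$ as in \eqref{lgs}. The $A$-module $B$ is free, with basis the monomials $y^K$ such that $K_l<q_l$ for all $l$. Its rank is $\prod_lq_l$. Fix an $A$-linear map $\lambda\colon B\to A$ with $\lambda(1)=1$.

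\subsection{Statements and proofs of the supporting lemmas.}

\begin{lem}\label{eliminate}
For each $l$ and $Q$, the element $\alpha_{l,Q}=\lambda(y_l^Q)\in A$ satisfies
\[
y_l^Q-\alpha_{l,Q}\in\bI_{Q-C}.
\]
\end{lem}

\begin{proof}
Let $D=R\otimes_AB$, a local ring with maximal ideal $\fm_D$, and put $u_l=1\otimes y_l-y_l\otimes1$. In $D$ we have
\[
0=h_l(x,y+u)=\sum_K(\partial_{y^K}h_l)\,u^K .
\]
By \eqref{lgs} and $\fD$-saturation, it follows that
\begin{equation}\label{taylor}
u_l^{q_l}\in\sum_{|K|<q_l}\bI_{q_l-|K|}\,u^KD+\fm_D\,(u)^{q_l}.
\end{equation}
Let $\mathfrak b=\sum_K\bI_{Q-|K|}u^KD$, and let $\mathfrak b'$ be the part of this sum with $K_l<q_l$ for all $l$. If $K_l\ge q_l$ for some $l$, then \eqref{taylor} gives
\[
\bI_{Q-|K|}u^K\subset\sum_{|K'|<|K|}\bI_{Q-|K'|}u^{K'}D+\fm_D\mathfrak b .
\]
Induction on $|K|$ shows that $\mathfrak b=\mathfrak b'+\fm_D\mathfrak b$. By Nakayama's lemma, $\mathfrak b=\mathfrak b'\subset\bI_{Q-C}D$. In particular,
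\[
1\otimes y_l^Q-y_l^Q\otimes1=u_l^Q\in\bI_{Q-C}D .
\]
Now apply the $R$-linear map $1\otimes\lambda\colon D\to R$.
\end{proof}

In the next two lemmas, $\fp$ is a point of $\Supp(\bI)$ with
\[
c:=\hgt\fp-\tau\ge1,\qquad\mu_\cH(\fp)\ge c .
\]
We put $\fq=\fp\cap A$, a prime of height $c$.

\begin{lem}\label{zariski}
The prime $\fp B$ is the only prime of $B$ over $\fq$, and the residue fields of $\fp$ and $\fq$ coincide. Moreover, $\ord_\fq(f)\ge ca$ for all $f\in\bI_a\cap A$.
\end{lem}

\begin{proof}
The ring $B_\fp$ is a complete intersection, and $\ord_\fp(h_l)\ge q_l$. Writing $e(\cdot)$ for multiplicity, we have
\[
\prod_lq_l=\dim_{\kappa(\fq)}B_\fq/\fq B_\fq\ \ge\ \ell(B_\fp/\fq B_\fp)=e(\fq B_\fp)\ \ge\ e(B_\fp)\ \ge\ \prod_lq_l .
\]
So equality holds throughout, which gives the first assertion.

Rees's theorem \cite{R} says that, in a formally equidimensional local ring, two nested ideals primary to the maximal ideal have the same integral closure if they have the same multiplicity. Hence $\fp B_\fp$ is integral over $\fq B_\fp$. Now let $f\in\bI_a\cap A$ with $a>0$, and put $m=\lceil ca\rceil$. By hypothesis $f\in\fp^mB_\fp$, so $f$ is integral over $\fq^mB_\fp$. Since $B_\fp=B_\fq$ is finite over $A_\fq$, the element $f$ is integral over $\fq^mA_\fq$. This ideal is integrally closed, because $A_\fq$ is regular.
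\end{proof}

\begin{lem}\label{power}
Let $b\in A_\fq$ have the same residue as $y_l$ at $\fp$, and put $C'=c(c+1)C$. Then, for all $Q>C'$,
\[
\fq^{C'}(\alpha_{l,Q}-b^Q)\subset\fq^{[Q]}A_\fq .
\]
\end{lem}

\begin{proof}
Write $\alpha=\alpha_{l,Q}$.

\Step1{The derivatives of $\alpha$.}
For $M\ne0$, Lemma \ref{eliminate} gives
\[
\partial_{x^M}\alpha=-\partial_{x^M}(y_l^Q-\alpha)\in\bI_{Q-C-|M|}\cap A .
\]
A differential operator $\Delta$ on $A_\fq$ of order at most $j$, with $\Delta(1)=0$, is an $A_\fq$-linear combination of the $\partial_{x^M}$ with $0<|M|\le j$. So Lemma \ref{zariski} gives
\begin{equation}\label{lip}
\ord_\fq(\Delta\alpha)\ge c(Q-C-j).
\end{equation}

\Step2{The expansion of $\alpha$.}
Let $u_1,\dots,u_c$ be a regular system of parameters of $A_\fq$, and let $v$ lift a $p$-basis of its residue field. Then $(u,v)$ is a $p$-basis of $A_\fq$. Write uniquely
\[
\alpha=\sum_{M,L}\gamma_{ML}^Q\,u^Mv^L,\qquad\gamma_{ML}\in A_\fq,
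\]
where all entries of $M$ and $L$ are less than $Q$. The order of any such expansion is the minimum of the orders of its terms, as one sees in the graded ring of $A_\fq$.

Consider a term with $(M,L)\ne0$ and with $\gamma_{ML}$ a unit. Let $P<Q$ be the largest power of $p$ that divides all its exponents. Choose a variable whose exponent is not divisible by $pP$, and take the Hasse derivative of order $P$ in that variable. The term survives, by Lucas's congruence, and distinct surviving terms give distinct monomials. So \eqref{lip} yields
\begin{equation}\label{terms}
|M|\ge c(Q-C-P),
\end{equation}
and the left side may be replaced by $|M|-P$ if the chosen variable is one of the $u_i$.

We claim that $P\le cC$. Suppose not. Each $M_i$ is a multiple of $P$ and is at most $Q-P$. So \eqref{terms} forces $M_i=Q-P$ for all $i$. This exponent is not divisible by $pP$, so we may choose the variable $u_1$. We get $c(Q-P)-P\ge c(Q-P)-cC$, a contradiction.

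Thus \eqref{terms} gives $|M|\ge cQ-C'$. The terms in which $\gamma_{ML}$ is not a unit lie in $\fq^{[Q]}A_\fq$. Therefore
\[
\alpha-\gamma_{00}^Q\in(\fq^{[Q]}+\fq^{cQ-C'})A_\fq .
\]

\Step3{Finishing argument.}
Since $Q>C'\ge C$, we have $b^Q\equiv y_l^Q\equiv\alpha\equiv\gamma_{00}^Q$ modulo $\fp R_\fp$. Hence $\gamma_{00}-b\in\fq A_\fq$, and $\gamma_{00}^Q-b^Q\in\fq^{[Q]}A_\fq$. The ideal $\fq A_\fq$ has $c$ generators, so $\fq^{cQ}A_\fq\subset\fq^{[Q]}A_\fq$. The lemma follows.
\end{proof}

\section{Proof of Theorem B.}

\begin{proof}
If some generic point of $Z$ has height $\tau$, we apply Theorem A(1). So assume that the generic points $\fp_1,\dots,\fp_n$ of $Z$ all have height greater than $\tau$. Put $\fq_j=\fp_j\cap A$ and $I=\bigcap_j\fq_j$, so that $I\ne0$.

By Lemma \ref{zariski} and going-up, the $\fq_j$ are pairwise incomparable. Hence the total ring of fractions of $A/I$ is $\prod_j\kappa(\fq_j)=\prod_j\kappa(\fp_j)$. Fix $l$. We can then find $s,t\in A$ with
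\[
t\notin\bigcup_j\fq_j,\qquad ty_l-s\in I_Z .
\]
Take a nonzero element $\gamma$ in a sufficiently high power of $I$. Apply Lemma \ref{power} at each $\fq_j$, with $b=s/t$. For all large $Q$, we obtain
\[
\gamma\,(t^Q\alpha_{l,Q}-s^Q)\in I^{[Q]}A_{\fq_j}\qquad(1\le j\le n).
\]
Frobenius is flat on $A$, so the associated primes of $I^{[Q]}$ are the $\fq_j$. Hence this element lies in $I^{[Q]}$, and $\gamma s^Q\in(I+(t))^{[Q]}$. By flatness again,
\[
\gamma\in\big((I+(t)):s\big)^{[Q]}\quad\text{for all large }Q .
\]
As $\gamma\ne0$, the colon ideal is the unit ideal. So $s\equiv ta_l\pmod I$ for some $a_l\in A$. Since $t$ is a nonzerodivisor modulo $I_Z$, we get $z_l:=y_l-a_l\in I_Z$. In particular $a_l\in(x)$. Hence $(x,z_1,\dots,z_\tau)$ is a regular system of parameters, and $Z\subset V(z_1,\dots,z_\tau)$.
\end{proof}

\chapter{Sharpness}

We prove Theorem C with explicit monomial curves.

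\section{Construction.}

Choose integers $n_1,\dots,n_c>q$ that are pairwise coprime and prime to $p$. In $R=k[[x_0,\dots,x_c,z]]$ put
\[
g_i=x_i^{n_i}-x_0^q,\qquad P=\prod_{i=1}^cx_i^{n_i-1},\qquad U=\prod_{i=1}^cx_i^{n_i-q}g_i^{q-1}.
\]
Then $U\equiv P^q$ modulo $x_0^q$. So we can define a polynomial
\[
h=z^q+\frac{U-P^q}{x_0^q}=\Big(z-\frac P{x_0}\Big)^q+\frac U{x_0^q}.
\]
Let $\bI$ be the $\fD$-saturation of the filtration generated by $h$ at level $q$. It is generated by the $\partial_Mh$ at levels $q-|M|$, for $|M|<q$ \cite[\S2.2.1]{K}.

Put $\Pi=\prod_in_i$ and $\beta=\sum_i(n_i-1)q\Pi/n_i-\Pi$. Since $n_i>q$, we have $\beta>(cq-c-1)\Pi\ge\Pi$. Let $\fp$ be the kernel of the map $R\to k[[s]]$ given by
\[
x_0\mapsto s^\Pi,\qquad x_i\mapsto s^{q\Pi/n_i},\qquad z\mapsto s^\beta .
\]
It has height $c+1$, and it contains $x_0z-P$ and the $g_i$.

\section{Proof of Theorem C.}

\begin{proof}
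\Step1{The leading generator system.}
Both $U$ and $P^q$ have order greater than $cq(q-1)$, and $cq(q-1)\ge2q$. So $h-z^q$ has order greater than $q$. Hence $\fm\in\Supp(\bI)$ and $L(\bI)=k[z^q]$. Thus $\tau=1$, and $\cH=\{h\}$ is a leading generator system.

\Step2{The value of $\mu_\cH$ at $\fp$.}
In $R_\fp$, the element $h$ is the sum of the $q$-th power of an element of $\fp R_\fp$ and an element of order at least $c(q-1)$. Note that $c(q-1)\ge q$. Therefore
\[
\ord_\fp(h)\ge q,\qquad\ord_\fp(\partial_Mh)\ge c(q-1)-|M|\quad(0<|M|<q).
\]
It follows that $\fp\in\Supp(\bI)$, and that
\[
\mu_\cH(\fp)\ge\min_{0<j<q}\frac{c(q-1)-j}{q-j}=c-\frac1{q-1}.
\]

\Step3{The embedding dimension of $R/\fp$.}
It suffices to show that the $c+2$ exponents of $s$ minimally generate their semigroup. The largest of them is $\beta$. Among the other $c+1$, only $\Pi$ is prime to $p$, and only $q\Pi/n_i$ is not divisible by $n_i$. So none of these is redundant.

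Suppose that $\beta=m_0\Pi+\sum_im_iq\Pi/n_i$, with nonnegative integers $m_0,\dots,m_c$. Reducing modulo $n_i$ gives $m_i\equiv-1\pmod{n_i}$, so $m_i\ge n_i-1$ for $1\le i\le c$. Then the right side is at least $\beta+\Pi$, which is absurd. Thus $R/\fp$ has embedding dimension $c+2$, that is, $\fp\subset\fm^2$.
\end{proof}

\begin{rem}
Adjoin $\tau-1$ new variables, and add them both to $\bI_1$ and to $\fp$. This shows that Theorems A(2) and B are sharp for every $\tau\ge1$.
\end{rem}

\begin{thebibliography}{EGA}

\bibitem[BV]{BV}
A.~Bravo and O.~Villamayor,
Singularities in positive characteristic, stratification and simplification of the singular locus,
\emph{Adv. Math.} 224 (2010), 1349--1418.

\bibitem[CPS]{CPS}
V.~Cossart, O.~Piltant and B.~Schober,
Constancy of the Hilbert--Samuel function,
arXiv:2305.09242.

\bibitem[EGA]{EGA}
A.~Grothendieck,
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie,
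\emph{Publ. Math. IH\'ES} 11 (1961).

\bibitem[G]{G}
J.~Giraud,
Contact maximal en caract\'eristique positive,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 8 (1975), 201--234.

\bibitem[H]{H}
H.~Hironaka,
Characteristic polyhedra of singularities,
\emph{J. Math. Kyoto Univ.} 7 (1967), 251--293.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke,
Tight closure, invariant theory, and the Brian\c con--Skoda theorem,
\emph{J. Amer. Math. Soc.} 3 (1990), 31--116.

\bibitem[K]{K}
H.~Kawanoue,
Toward resolution of singularities over a field of positive characteristic, Part I,
\emph{Publ. Res. Inst. Math. Sci.} 43 (2007), 819--909.
Numbering follows arXiv:math/0607009.

\bibitem[KM]{KM}
H.~Kawanoue and K.~Matsuki,
Toward resolution of singularities over a field of positive characteristic (the Idealistic Filtration Program), Part II,
\emph{Publ. Res. Inst. Math. Sci.} 46 (2010), 359--422; arXiv:math/0612008.

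\bibitem[KS]{KS}
K.~Kiyek and J.~St\"uckrad,
Integral closure of monomial ideals on regular sequences,
\emph{Rev. Mat. Iberoamericana} 19 (2003), 483--508.

\bibitem[Mu]{Mu}
S.~B.~Mulay,
Equimultiplicity and hyperplanarity,
\emph{Proc. Amer. Math. Soc.} 89 (1983), 407--413.

\bibitem[Na]{Na}
M.~Nagata,
\emph{Local Rings},
Interscience, New York, 1962.

\bibitem[N1]{N1}
R.~Narasimhan,
Hyperplanarity of the equimultiple locus,
\emph{Proc. Amer. Math. Soc.} 87 (1983), 403--408.

\bibitem[N2]{N2}
R.~Narasimhan,
Monomial equimultiple curves in positive characteristic,
\emph{Proc. Amer. Math. Soc.} 89 (1983), 402--406.

\bibitem[R]{R}
D.~Rees,
$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals,
\emph{Proc. Cambridge Philos. Soc.} 57 (1961), 8--17.

\bibitem[V]{V}
O.~Villamayor,
Elimination with applications to singularities in positive characteristic,
\emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 661--697; arXiv:0712.3733.

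\end{thebibliography}
\end{document}
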